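\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\FS}{\textsc{Fast-Strategy}}
\newcommand{\QBF}{\textsc{QBF}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\problem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.95\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{A short hardness proof for fast attacks in eternal domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the eternal domination game, guards stand on the vertices of a graph, and each attack on a vertex must be met by a guard coming from a neighbor. Bagan, Bousquet, Oijid and Pierron proved that deciding whether the attacker can win within a given number of turns is \PSPACE-hard, even on $2$-unipolar graphs.

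We give a short proof of this theorem, directly from quantified Boolean formulas. Its only gadget is a triangle, and the defense is verified by a single count. We then vary the construction to show that the problem is \PSPACE-complete on bipartite graphs, as these authors conjectured, and on split graphs.
\end{abstract}

\section{Introduction}

Consider a graph $G=(V,E)$ with one \emph{guard} on each vertex of a set $D\subseteq V$. In a turn of the \emph{eternal domination game}, Attacker names an unguarded vertex, and Defender \emph{answers} by bringing a guard to it from an adjacent vertex. Attacker wins as soon as she has no answer. We write $t_G(D)$ for the least number of turns, the unanswered one included, in which he can force a win. If he cannot win, then $t_G(D)=+\infty$ and $D$ is an \emph{eternal dominating set}. The game goes back to Burger et al.~\cite{burger}; see~\cite{survey} for a survey.

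Bagan, Bousquet, Oijid and Pierron~\cite{bbop} introduced the following problem.

\problem{Fast-Strategy}{A graph $G$, a set $D\subseteq V(G)$ and a positive integer $t$}{Does $t_G(D)\leq t$ hold?}

Their main theorem is that \FS{} is \PSPACE-hard on $2$-unipolar graphs. These graphs are perfect, so the minimum size of an eternal dominating set is easy to compute on them. For bipartite and split graphs they proved \coNP-hardness, and they conjectured that the bipartite case is \PSPACE-complete.

The difficulty in such a reduction is that Attacker may attack in any order. The proof in~\cite{bbop}, which is the only earlier one we know of, therefore starts from a game of Schaefer~\cite{schaefer} in which the variables are unordered. It uses a guard for each pair of literals belonging to opposite players, a large complete bipartite ``checker'' for each variable and each clause, a special guard, and a defense with five rules.

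\paragraph{Our results and organization of the paper.}
In Section~\ref{sec:perfect}, we reprove the theorem without any of these ingredients. The graph is partitioned into triangles, and all of them but one contain a guard. When the empty triangle is attacked, Defender has to empty another one, so the empty triangle moves like a token. An attack anywhere else is answered inside its own triangle. Such an attack may remove a guard that Defender needs later, but it costs a turn. We give her an escape route whose length makes it safe exactly when Attacker has lost a turn in this way.

Section~\ref{sec:bip} is not needed for this proof. There we combine the same idea with the checkers of~\cite{bbop} to show that \FS{} is \PSPACE-complete on bipartite graphs and on split graphs. The only outside result used in either section is the \PSPACE-completeness of \QBF. Both reductions remain polynomial when $t$ is written in unary.

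\paragraph{Related work.}
Keeping one guard in each clique of a partition is the standard defense from~\cite{burger}. The token game of Section~\ref{sec:perfect} is a layered form of the classical reduction from \QBF{} to \textsc{Geography}~\cite{schaefer,ls}. On bipartite graphs, the game is essentially the online matching game on a known graph considered in~\cite{mrs}, called incremental matching in~\cite{bz}. With no bound on the number of turns, deciding the winner on general graphs is \textsf{EXP}-complete, by a result of Virgile~\cite{virgile}.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$, and $N[v]$ for the closed neighborhood of a vertex $v$. A graph is \emph{$2$-unipolar} if it has a clique whose deletion leaves only components with at most two vertices. It is \emph{split} if it has a clique whose deletion leaves an independent set.

The following problem is \PSPACE-complete~\cite{sm}, and hence so is its complement.

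\problem{QBF}{A formula $\Phi=Q_1x_1\cdots Q_nx_n\,\varphi$, where each $Q_i$ is $\exists$ or $\forall$ and $\varphi$ is a conjunction of nonempty clauses over $x_1,\ldots,x_n$}{Is $\Phi$ true?}

We view $\Phi$ as a game in the usual way. For $i=1,\ldots,n$, one of the literals $x_i,\bar x_i$ is \emph{picked}, by Satisfier if $Q_i=\exists$ and by Falsifier if $Q_i=\forall$. Our convention is that \emph{the picked literal becomes false}. If $\Phi$ is true, Satisfier can ensure that every clause contains an unpicked literal. Otherwise, Falsifier can ensure that all the literals of some clause are picked.

\section{Perfect graphs}\label{sec:perfect}

This section contains the new proof of the main theorem of~\cite{bbop}.

\begin{theorem}\label{thm:main}
\FS{} is \PSPACE-hard on $2$-unipolar graphs.
\end{theorem}

Let $\Phi$ be an instance of \QBF. By repeating clauses, we may assume that they are indexed by the words of $\{0,1\}^h$ for some $h\geq1$. Put $d=n+h$. We arrange \emph{nodes} in \emph{levels} $L_0,\ldots,L_d$, where
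\[
L_0=\{r\},\qquad L_i=\{x_i,\bar x_i\}\quad(i\in[n]),\qquad L_{n+j}=\{0,1\}^j\quad(j\in[h]),
\]
and we identify $L_d$ with the set of clauses. For $0\leq i\leq n$, the \emph{successors} of a node of $L_i$ are the two nodes of $L_{i+1}$. The successors of a word $u$ of length less than $h$ are $u0$ and $u1$, and those of a clause are its literals. Satisfier \emph{owns} the clauses, and the nodes of $L_{i-1}$ whenever $Q_i=\exists$. Falsifier owns the other nodes.

A token starts on $r$ and is moved $d+1$ times, each time to a successor chosen by the owner of the current node. The first $n$ moves pick literals, the next $h$ moves let Falsifier select any clause, and the last move lets Satisfier select a literal of that clause. This gives the following.

\begin{observation}\label{obs:token}
If $\Phi$ is false, Falsifier can force the token to a clause whose literals have all been visited. If $\Phi$ is true, Satisfier can force it to visit $d+2$ distinct nodes.
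\end{observation}

\paragraph{Our reduction.}
Add \emph{escape nodes} $e_1,\ldots,e_d$. They have no owner and no successor, and $e_j$ is said to have level $j$. The graph $G$ is defined as follows (see Figure~\ref{fig:triangles}).
\begin{itemize}
\item All the nodes form a clique. Each node $v$ also forms a triangle $T_v=\{v,v',v''\}$ with two new vertices, its \emph{tips}.
\item If Satisfier owns $v$, both tips of $v$ are joined to all its successors. If Falsifier owns $v$, then $v'$ is joined to one successor and $v''$ to the other.
\item Both tips of every node are joined to all the escape nodes of higher level.
\end{itemize}
Let $D$ consist of all the nodes except $r$, and let $t=d+1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,
 u/.style={circle,draw,thick,fill=white,inner sep=2.2pt},
 g/.style={circle,draw,thick,fill=black,inner sep=2.2pt}]
\node[u,label=left:$v$] (v) at (0,0) {};
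\node[u,label=above:$v'$] (va) at (1.2,0.6) {};
\node[u,label=below:$v''$] (vb) at (1.2,-0.6) {};
\node[g,label=above:$v0$] (p) at (3.5,2) {};
\node[u] (pa) at (4.7,2.4) {};
\node[u] (pb) at (4.7,1.6) {};
\node[g,label=below:$v1$] (q) at (3.5,-2) {};
\node[u] (qa) at (4.7,-1.6) {};
\node[u] (qb) at (4.7,-2.4) {};
\node[g,label=above:$e_{d-1}$] (e) at (3.5,0) {};
\node[u] (ea) at (4.7,0.4) {};
\node[u] (eb) at (4.7,-0.4) {};
\node[g,label=85:$e_d$] (f) at (7,0) {};
\node[u] (fa) at (8.2,0.4) {};
\node[u] (fb) at (8.2,-0.4) {};
\foreach \x in {v,p,q,e,f}
  \draw[very thick] (\x) -- (\x a) -- (\x b) -- (\x);
\draw (va) -- (p) (vb) -- (q);
\draw[gray] (va) -- (e) (vb) -- (e);
\foreach \x in {pa,pb,qa,qb,ea,eb} \draw[gray] (\x) -- (f);
\draw[gray] (va) to[bend left=22] (f);
\draw[gray] (vb) to[bend right=22] (f);
\end{tikzpicture}
\caption{The token on a word $v$ of level $d-2$, with the two successors of $v$ and the last two escape nodes. Black vertices are guarded. The edges of the clique are not drawn.}
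\label{fig:triangles}
\end{figure}

The construction takes polynomial time. Deleting the clique of nodes leaves only the edges $v'v''$, so $G$ is $2$-unipolar. Initially $T_r$ is empty and every other triangle contains one guard. If the empty triangle is attacked and Defender answers from a node $w$, then $T_w$ becomes the only empty triangle, and we say that the token moves to $w$. Theorem~\ref{thm:main} follows from the next two lemmas.

\begin{lemma}
If $\Phi$ is false, then Attacker wins on $(G,D)$ within $d+1$ turns.
\end{lemma}

\begin{proof}
Attacker always attacks a tip of the empty triangle $T_v$. If Falsifier owns $v$, he takes the tip adjacent to the successor given by Observation~\ref{obs:token}. Every answer comes from a node, and that node is never guarded again.

If the token reaches an escape node, it stays among the escape nodes. In this case every answer in the play raises its level, so Defender answers at most $d$ attacks. Otherwise, the first $d$ turns follow Falsifier's strategy, and the token arrives at a clause whose literals have all lost their guards. The tips of this clause have no guarded neighbor, so Attacker wins at turn $d+1$.
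\end{proof}

\begin{lemma}
If $\Phi$ is true, then Defender can answer $d+1$ attacks on $(G,D)$.
\end{lemma}

\begin{proof}
Call a node $w$ \emph{intact} if no vertex of $T_w$ has been attacked so far. Defender follows two rules.
\begin{enumerate}
\item An attack on a nonempty triangle is answered by the guard of that triangle.
\item Suppose that the empty triangle $T_v$ is attacked. An attack on $v$, which is adjacent to all other nodes, is treated as an attack on $v'$. If $v$ has an owner, its \emph{intended} successor is the one adjacent to the attacked tip if Falsifier owns $v$, and the one given by Observation~\ref{obs:token} if Satisfier does. Defender answers from the intended successor if it exists and is intact. Otherwise, she answers from the first intact escape node of higher level than $v$.
\end{enumerate}
A guard leaves its initial node only when its triangle is attacked or becomes the empty one, and the empty triangle changes only after it is attacked. Hence, whenever Rule~2 applies, every intact node still holds its guard. So the strategy can fail only for lack of an intact escape node.

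Suppose that this happens. Let $v_0,\ldots,v_i$, with $v_j\in L_j$, be the non-escape nodes visited by the token, and let $w$ be the intended successor of $v_i$. Then $w$ was not intact. Each of $e_{i+1},\ldots,e_d$ was either found not to be intact, or received the token and then had its triangle attacked. Therefore Attacker has attacked the triangles of all the nodes
\[
v_0,\ldots,v_i,\quad w,\quad e_{i+1},\ldots,e_d.
\]
These nodes are distinct, because $v_0,\ldots,v_i,w$ follows Satisfier's strategy. This took at least $(i+1)+1+(d-i)=d+2$ turns.
\end{proof}

\section{Bipartite and split graphs}\label{sec:bip}

We now prove the conjecture of~\cite{bbop}, together with its analogue for split graphs.

\begin{theorem}\label{thm:bip}
\FS{} is \PSPACE-complete on bipartite graphs and on split graphs.
\end{theorem}

We replace the triangles by $4$-cycles, in which Attacker expresses his choice by the order of two attacks. Defender can override this choice, but only by saving him a turn, and one more gadget converts that turn into a win. The large blocks below are adapted from the checkers of~\cite{bbop}.

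\paragraph{Our reduction.}
Let $\Phi$ be an instance of \QBF. Put $M=2n+3$ and $t=2(n+1)+M$, so that $2M>t$. Keep $L_0,\ldots,L_n$ as before, and now let $L_{n+1}=\{f\}$. The \emph{ports} are the literals, the vertex $f$, and vertices $e_1,\ldots,e_{n+1}$. A \emph{block of size $k$} is a copy of $K_{k,k-1}$, with $k$ \emph{targets} on one side and $k-1$ \emph{reserves} on the other. The graph $H$ consists of the ports and the following disjoint blocks.
\begin{itemize}
\item For $i\in[n+1]$ and $v\in L_{i-1}$, a block $B_v$ of size $2$. Both targets are joined to $e_i$, and to $v$ unless $v=r$. If $i\leq n$ and $Q_i=\forall$, one target is joined to $x_i$ and the other to $\bar x_i$. Otherwise, both are joined to all of $L_i$.
\item For $i\in[n+1]$, a block $B_{e_i}$ of size $t-2i$, whose targets are joined to $e_i$.
\item A block $B_f$ of size $M+1$, whose targets are joined to $f$.
\item For each clause $C$, a block $B_C$ of size $M$, whose targets are joined to $f$ and to the literals of $C$.
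\end{itemize}
Let $D$ consist of the ports and the reserves. Then $H$ is bipartite with $D$ as one side, and turning $D$ into a clique gives a split graph. The next two proofs apply to both graphs.

\begin{lemma}\label{lem:bip-att}
If $\Phi$ is false, then Attacker wins within $t$ turns.
\end{lemma}

\begin{proof}
Attacker attacks only targets. They form an independent set, so no guard moves twice. In particular, once all the ports adjacent to an unattacked block of size $k$ are vacated, he wins in $k$ more turns by attacking its targets.

He plays stages $i=1,\ldots,n+1$, starting with $v=r$. In stage $i$, we have $v\in L_{i-1}$, and he attacks the targets of $B_v$ until Defender answers from a port. This takes one or two turns. If $Q_i=\forall$ and all earlier stages took two turns, he keeps for last the target adjacent to the literal picked by Falsifier's winning strategy. The port she uses lies in $L_i\cup\{e_i\}$. If it is $e_i$, he wins on $B_{e_i}$ by turn $2i+(t-2i)=t$. Otherwise this port becomes the new $v$.

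After the last stage, $f$ is vacated. If some stage took only one turn, he wins on $B_f$ by turn $(2n+1)+(M+1)=t$. Otherwise the literals were vacated according to Falsifier's strategy. Then all the literals of some clause $C$ are vacated, and he wins on $B_C$ by turn $t$.
\end{proof}

\begin{lemma}\label{lem:bip-def}
If $\Phi$ is true, then Defender can answer $t$ attacks.
\end{lemma}

\begin{proof}
Once a guard has moved along an edge, Defender keeps it on that edge, where it answers all later attacks on either end. It remains to answer the first attack on each target with an \emph{unused} guard, that is, one that has not moved. She uses a reserve, except when the attack \emph{completes} a block by hitting its last unattacked target. The blocks completed within $t$ turns have total size at most $t$.

She keeps a token, initially on $r$, and answers an attack that completes a block as follows.
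\begin{enumerate}
\item Suppose that the block is $B_v$ and the token is on $v\in L_{i-1}$, with $i\in[n+1]$. Let $w\in L_i$ be $f$ if $i=n+1$, the literal adjacent to the attacked target if $Q_i=\forall$, and the literal picked by Satisfier's winning strategy if $Q_i=\exists$. If $w$ is unused, she uses it and moves the token to $w$. Otherwise she uses $e_i$ and discards the token.
\item For any other block $B_p$, where $p$ is a port, she uses $p$.
\item For a clause block $B_C$, she uses $f$ if it is unused, and an unused literal of $C$ otherwise.
\end{enumerate}
We check that the required port is available throughout the first $t$ turns.

Since $2M>t$, at most one block among $B_f$ and the clause blocks is completed. Suppose that $f$ is already used at that moment. Then the token has reached $f$, so $n+1$ blocks of size $2$ were completed. As $2(n+1)+M=t$, the current block is some $B_C$, this is turn $t$, and no other block was completed. The used literals are thus the ones picked in a play won by Satisfier, and $C$ contains an unused literal.

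In particular, before turn $t$, a literal $\ell$ is used only for $B_\ell$ or when the token moves to $\ell$. In the latter case $B_\ell$ falls under Rule~1. So Rule~2 never fails for a literal.

Finally, $e_i$ is requested at most once by Rule~1 and at most once by Rule~2. If Rule~1 requests it, then $w$ was used for $B_w$ or for a clause block. That block and the $i$ blocks handled by Rule~1 have total size more than $2i$. Hence $B_{e_i}$ is not completed within $t$ turns, and Rule~2 does not request $e_i$.
\end{proof}

Membership in \PSPACE{} comes from the following bound, whose bipartite case is already in~\cite{bbop}.

\begin{lemma}\label{lem:bound}
If $G=(V,E)$ is bipartite or split and $t_G(D)>|V|$, then $t_G(D)=+\infty$.
\end{lemma}

\begin{proof}
For any independent set $I$, Defender can answer successive attacks on all of $I\setminus D$. Her moves form a matching of $I\setminus D$ into $D\setminus I$.

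If $G$ is bipartite, apply this to both sides. The two matchings are vertex-disjoint and cover $V\setminus D$, so she survives forever by keeping a guard on each of their edges.

If $G$ is split, partition it into a clique and an independent set $I$ with $|I|$ maximum. Then the sets $N[v]$, $v\in I$, are cliques covering $V$. Assign to $v\in I$ its own guard if $v\in D$, and the guard matched to it otherwise. These guards are distinct, and she survives forever by keeping the guard of each $v$ in $N[v]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
The reduction takes polynomial time, so Lemmas~\ref{lem:bip-att} and~\ref{lem:bip-def} give hardness. By Lemma~\ref{lem:bound}, an instance is decided by searching the game tree for $\min(t,|V|)$ turns, which takes polynomial space.
\end{proof}

\section{Conclusion}

The table compares these results on \FS{} with those of~\cite{bbop}.

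\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Class & In~\cite{bbop} & Here\\
\hline
$2$-unipolar & \PSPACE-hard & shorter proof (Theorem~\ref{thm:main})\\
Bipartite & \coNP-hard, in \PSPACE & \PSPACE-complete (Theorem~\ref{thm:bip})\\
Split & \coNP-hard & \PSPACE-complete (Theorem~\ref{thm:bip})\\
\hline
\end{tabular}
\end{center}

The proof of Lemma~\ref{lem:bound} also shows that, in a split graph, $D$ is an eternal dominating set if and only if $I\setminus D$ can be matched into $D\setminus I$. Such sets can therefore be recognized in polynomial time, a case left open in~\cite{bbop}. Both reductions depend on the exact value of $t$, so they do not settle the corresponding question of~\cite{bbop} for perfect graphs.

\end{document}
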